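\documentclass[aps,prl,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\kF}{k_{\text{F}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}

\begin{document}

\title{Luttinger parameter and quasi-crystal order of one-dimensional hard-core fluids with a van der Waals tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state of one-dimensional hard rods with a weak van der Waals tail is studied by rigorous methods.
The tail may be attractive, and no convexity is assumed.
The Luttinger parameter, defined through the compressibility, is expressed as an explicit function of the density.
The relative error is quadratic in the strength of the tail, is uniform in the number of atoms, and vanishes both in the dilute limit and at close packing.
For a nearest-neighbor attraction the formula proves a non-monotonic dependence on the density.
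Near close packing the peaks of the static structure factor are shown to diverge as a power of the number of atoms, without appeal to Luttinger liquid theory.
The admitted tails have the form of the helium attraction but do not reach its strength.
\end{abstract}

\maketitle

Helium confined in nanopores realizes a one-dimensional (1D) quantum fluid~\cite{yager,delmaestro}, which is expected to be a Luttinger liquid governed by one parameter $K$~\cite{Haldane}.
For $^3$He, Astrakharchik and Boronat~\cite{AB} computed $K$ as a function of the density $\rho$ by diffusion Monte Carlo with $N=100$ atoms.
They found a non-monotonic curve, and inferred from Luttinger theory a dense ``quasi-crystal'' regime with diverging peaks in the static structure factor $S(k)$.
Simulations of $^4$He~\cite{Bertaina} and an approximation based on two-body phase shifts~\cite{Valiente} followed.
Exact information is more limited.
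Hard rods of diameter $\sigma$ without a tail are solvable~\cite{Nagamiya,Girardeau}, with $K=(1-\rho\sigma)^2$ and known peak exponents~\cite{Mazzanti,Panfil}.
For general repulsive potentials the first correction to the dilute energy has been proved~\cite{ARS}, but an energy estimate does not control the second derivative that defines $K$.
The renormalization group gives exact exponents and Luttinger relations for weakly coupled fermions without a hard core, at a fixed density~\cite{BGPS,BM}.
In those systems $K$ stays close to $1$, far from the quasi-crystal regime.

In this paper we determine $K(\rho)$ with a proven error, Eq.~(\ref{main}), and prove the divergence of the peaks, Eq.~(\ref{peak}), for hard rods with a weak tail of either sign.
Both results hold uniformly in $N$, and the first holds at every density.
To our knowledge neither was available for a hard core with a tail.

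We set $\hbar^2/2m=1$ and place $N\ge5$ atoms in order on a ring of length $L=N/\rho$, with $x_{j+N}=x_j+L$.
Let $y_j=x_j-j\sigma$ and $y_{j,n}=y_{j+n}-y_j$.
The free gaps $s_j=y_{j,1}>0$ have mean $\ell=1/\rho-\sigma$ and sum $\Lambda=N\ell$.
The Hamiltonian is
\begin{equation}
\hat H=-\sum_{j=1}^N\partial_{y_j}^2+U,\qquad
U=\sum_{j=1}^N\sum_{n\ge1}V_n(y_{j,n}),
\label{H}
\end{equation}
with Dirichlet conditions at $s_j=0$.
A pair potential $V$ corresponds to $V_n(s)=V(n\sigma+s)$, but other choices of $V_n$ are allowed.
The only hypothesis is that $V_n\in C^3[0,\infty)$ and, for some length $r_0$ and $p=0,1,2,3$,
\begin{equation}
|V_n^{(p)}(s)|\le\frac{\varepsilon\,c_p\,r_0^4}{(nr_0+s)^{6+p}},\qquad \varepsilon\le\frac14,
\label{hyp}
\end{equation}
where $c_p=1,6,42,336$.
The main example is $V(r)=-\varepsilon\sigma^4/r^6$ acting between all pairs, with $r_0=\sigma$.
For $^3$He with the Aziz~II potential~\cite{Aziz} and $\sigma=2.963$\,\AA{} one would need $\varepsilon\gtrsim12$, so that case is not covered.

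From now on $r_0=1$.
The letter $C$ denotes absolute constants, and $C_N$ denotes constants that may depend on $N$ and $\ell$.
The positive ground state $\psi$, of energy $E$, depends only on the gaps and is invariant under cyclic relabeling.
By the Bose--Fermi mapping~\cite{Girardeau} it gives the energy and the diagonal correlations of bosons, and of polarized fermions for odd $N$.
Averages over $\psi^2$ are written $\av{\cdot}$, and $(\cdot,\cdot)$ and $\|\cdot\|$ are the corresponding scalar product and norm.

Our method is to show that the hard core supplies the convexity which the tail lacks.
Brascamp and Lieb proved that convex potentials have log-concave ground states~\cite{BL}.
We use the continuity argument for such results from Ref.~\cite{SWYY}, and the representation of correlations by Helffer and Sj\"ostrand~\cite{HS} (see also Ref.~\cite{ABJ}).
The additional ingredients are an upper bound on the drift of each gap and a matrix subsolution built on it.

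The configurations with $\sum_jy_j=0$ form an open simplex $\Omega$.
All vectors $\xi$ below satisfy $\sum_j\xi_j=0$, and we write $\eta_j=\xi_{j+1}-\xi_j$.
Put $\Phi=-\ln\psi$, $M=\nabla^2\Phi$ and $\cL=\Delta-2\nabla\Phi\cdot\nabla$, so that $-\cL=\psi^{-1}(\hat H-E)\psi$.
The Schr\"odinger equation and its derivatives give
\begin{gather}
\cL\Phi=E-U-|\nabla\Phi|^2\le C_N,\nonumber\\
\cL\nabla\Phi=-\nabla U,\qquad \cL M=2M^2-\nabla^2U .
\label{ident}
\end{gather}
With $D_j=\frac12(\partial_{y_{j+1}}-\partial_{y_j})$ and $v_j=D_j\ln\psi$, we have $\cL v_j=D_jU$ and
\begin{equation}
\cL=\sum_j\big(2\partial_{s_j}^2-2\partial_{s_j}\partial_{s_{j+1}}+4v_j\partial_{s_j}\big).
\label{Lgap}
\end{equation}

We shall switch on the tail as $tU$ with $0\le t\le1$, which preserves (\ref{hyp}).
At $t=0$ the ground state is $\psi_0=\prod_{i<j}\sin[\pi(y_j-y_i)/\Lambda]$.
On the unitary group ${\rm U}(N)$, with eigenangles $2\pi y_j/\Lambda$, the radial Laplacian is $\psi_0^{-1}\Delta\psi_0$ up to a factor and an additive constant~\cite{Helgason}.
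Hence $\psi/\psi_0$ is the restriction to diagonal matrices of the positive ground state of a Schr\"odinger operator on ${\rm U}(N)$ with the Lipschitz potential $tU$.
By Schauder estimates, $\ln(\psi/\psi_0)$ belongs to $C^2(\overline\Omega)$ and is continuous in $t$ in that norm.
In the interior $\psi$ is $C^4$.

Two consequences of (\ref{hyp}) are needed.
With $b(s)=1/[s(1+s)]$ and $b_\pm=b(s_{j\pm1})$, they read
\begin{gather}
|D_jU|\le\tfrac1{14}b(s_j)^2+\tfrac1{28}(b_+^2+b_-^2),\label{U1}\\
|\xi\cdot\nabla^2U\,\xi|\le\tfrac1{14}\sum_j\eta_j^2/s_j^4 .\label{U2}
\end{gather}
Indeed, the force on an atom from one side, across a gap $s$, is at most
\[
\sum_n\frac{6\varepsilon}{(n+s)^7}\le\frac{6\varepsilon}{(1+s)^7}+\frac{\varepsilon}{(1+s)^6}\le\frac27\,\varepsilon\, b(s)^2 ,
\]
and $D_jU$ is half the sum of four such forces.
For (\ref{U2}), apply the Cauchy--Schwarz inequality to each window of $n$ gaps.
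Each gap lies in $n$ windows, so the coefficient of $\eta_j^2$ is at most $42\varepsilon\sum_nn^2(n+s_j)^{-8}\le42\varepsilon\zeta(2)/(256s_j^4)$.

The first step is the drift bound
\begin{equation}
v_j<B_j\equiv W(s_j)-h(s_j)\,[a(s_{j-1})+a(s_{j+1})],
\label{drift}
\end{equation}
where $h(s)=s/(1+s)$ and
\[
W(s)=\frac1s+\frac1{6(1+s)},\qquad a(s)=\frac1{12}\int_s^\infty\frac{dr}{r^2(1+r)} .
\]
In particular $v_j\le7/(6s_j)$.
Direct differentiation, with $\nu=1/(1+s)$, gives
\begin{gather}
-2W''-4WW'\ge\frac{2}{3s^2(1+s)},\nonumber\\
2h''+4(hW)'=-\tfrac{14}3\nu^2-\tfrac83\nu^3\ge-\tfrac{22}3\nu^2,\label{elem}\\
2a''+4Wa'=\tfrac19b^2,\quad a\le\tfrac1{12}b,\quad -a'\ge\tfrac1{12}b^2 .\nonumber
\end{gather}
At $t=0$ the partial fraction expansion of the cotangent yields
\[
v_j=\frac1{s_j}-\frac12\sum_{i\in\mathbb Z\setminus\{j,j+1\}}\frac{s_j}{(y_i-y_j)(y_i-y_{j+1})} .
\]
All terms of the sum are positive.
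We keep $i=j-1$ and $i=j+2$, and use $h(s)a(s')\le s/[12s'(s+s')]$.
This gives $v_j-B_j\le-1/[6(1+\Lambda)]$.
The supremum of $v_j-B_j$ over $j$ and $\Omega$ is continuous in $t$, so it suffices to show that it never equals zero.

Suppose that it does, and write $U$ for $tU$.
We handle the boundary by a penalization of the Omori--Yau type~\cite{Yau}.
Since $\Phi\to+\infty$ at $\partial\Omega$, the function $v_j-B_j-\delta\Phi$ has an interior maximum for every $\delta>0$.
There $\cL(v_j-B_j)\le C_N\delta$ by (\ref{ident}), and $\beta=B_j-v_j\ge0$ tends to zero with $\delta$.
Put $s=s_j$ and $A=a(s_{j-1})+a(s_{j+1})$.
Equation (\ref{Lgap}) gives
\begin{align*}
\cL(v_j-B_j)={}&D_jU-2W''-4WW'\\
&+[2h''+4(hW)']A-4hh'A^2\\
&+\sum_\pm\big[h(2a''+4v_{j\pm1}a')-2h'a'\big]\\
&-4\beta(|W'|+h'A),
\end{align*}
where $W$ and $h$ are evaluated at $s$, and $a$ in the sum at $s_{j\pm1}$.
Because $v_{j\pm1}\le W(s_{j\pm1})$ and $a'<0$, the third line is at least $\sum_\pm(h/9+\nu^2/6)b_\pm^2$.
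Also $4hh'A^2\le\sum_\pm\nu^2b_\pm^2/18$, and $h+\nu^2\ge3/4$.
Together with (\ref{U1}) and (\ref{elem}) this leaves
\begin{align*}
\cL(v_j-B_j)\ge{}&\sum_\pm\Big[\frac{25}{84s^2(1+s)}+\frac{b_\pm^2}{21}-\frac{11}{18}\nu^2b_\pm\Big]\\
&-4\beta(|W'|+A).
\end{align*}
The first term in the bracket is at least $2\nu^4$, because $\nu(1-\nu)^2\le4/27$.
Since $(11/18)^2<0.995^2\cdot8/21$, the bracket is at least $1/200$ of the sum of its two positive terms.
All gaps are smaller than $\Lambda$, so the sum over $\pm$ exceeds $(1+|W'|+A)/C_N$.
For small $\delta$ this contradicts $\cL(v_j-B_j)\le C_N\delta$, and (\ref{drift}) is proved.

The second step is the log-concavity of $\psi$, in the form
\begin{equation}
P\equiv M-G>0,\qquad \xi\cdot G\xi=\frac16\sum_j\frac{\eta_j^2}{s_j^2}.
\label{concave}
\end{equation}
Define the matrix $R=\nabla^2U+\cL G-2G^2$.
The drift bound gives
\[
\cL s_j^{-2}=12s_j^{-4}-8v_js_j^{-3}\ge\tfrac83s_j^{-4}.
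\]
Moreover $2|G\xi|^2\le\frac29\sum_j\eta_j^2/s_j^4$.
Using (\ref{U2}), $\frac49-\frac29-\frac1{14}>\frac17$ and (\ref{ident}), we obtain
\begin{gather}
\xi\cdot R\xi\ge\frac17\sum_j\frac{\eta_j^2}{s_j^4},\label{R}\\
\cL P=2P^2+2(PG+GP)-R .\label{Ric}
\end{gather}
At $t=0$ the neighboring factors of $\psi_0$ alone give $M\ge6G$.
The infimum of $\xi\cdot P\xi$ over $\Omega$ and unit vectors $\xi$ is thus positive at $t=0$, and it is continuous in $t$.
Suppose that it vanishes for some $t$, and minimize $\xi\cdot P\xi+\delta\Phi$.
At the minimum $P\xi=\lambda\xi$, where $\lambda\ge0$ tends to zero with $\delta$, and (\ref{Ric}) gives
\[
2\lambda^2+4\lambda\,\xi\cdot G\xi-\xi\cdot R\xi\ge-C_N\delta .
\]
By (\ref{R}), however, $\xi\cdot R\xi\ge(1+\xi\cdot G\xi)/C_N$.
This is a contradiction for small $\delta$, which proves (\ref{concave}).

Marginals of log-concave densities are log-concave~\cite{BL}, and a nonnegative log-concave variable of mean $\ell$ has moments at most $p!\,\ell^p$~\cite{KPB}.
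The Brascamp--Lieb inequality~\cite{BL} states that $\Var F\le\av{\nabla F\cdot(2M)^{-1}\nabla F}$.
For a function $F$ of the gaps we therefore have
\begin{equation}
\av{s_j^p}\le p!\,\ell^p,\qquad
\Var F\le3\sum_j\av{s_j^2|\partial_{s_j}F|^2}.
\label{mom}
\end{equation}

The third step bounds the static susceptibility $\chi(F)=\sum_{n>0}|\av{n|F|0}|^2/(E_n-E)$, whose associated bilinear form we write $\chi(F,F')$.
Let $X_\tau$ be the reversible diffusion generated by $\cL$.
It never reaches $\partial\Omega$, because $\Phi$ diverges there and $\cL\Phi\le C_N$.
Its derivative with respect to the starting point solves $\dot{\mathcal J}_\tau=-2M(X_\tau)\mathcal J_\tau$ and decays exponentially by (\ref{concave}).
On vector fields, $Q_\tau f(y)=\mathbb E_y[\mathcal J_\tau^{\,T}f(X_\tau)]$ is a self-adjoint semigroup, and $\nabla e^{\tau\cL}F=Q_\tau\nabla F$.
With the positive operator $\Gamma=\int_0^\infty Q_\tau\,d\tau$, this gives the representation~\cite{HS}
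\begin{equation}
\Var F=(\nabla F,\Gamma\nabla F),\qquad \chi(F)=\|\Gamma\nabla F\|^2 .
\label{HS}
\end{equation}
We claim that every bounded field of the form $f_j=w_{j-1}-w_j$ satisfies
\begin{equation}
\|\Gamma f\|^2\le\frac72\sum_j\av{s_j^4|w_j|^2}.
\label{resp}
\end{equation}
For $f=\nabla F$ one can take $w_j=\partial_{s_j}F$.

It is enough to treat real fields.
Start $X_\tau$ in equilibrium, take a bounded field $g$, and solve $\dot\xi=-2M(X_\tau)\xi+g(X_\tau)$ with $\xi_0=0$.
Then $\mathbb E[\xi_\tau\cdot f(X_\tau)]=\int_0^\tau(g,Q_{\tau'}f)\,d\tau'$ converges to $(g,\Gamma f)$.
By It\^o's formula and (\ref{Ric}), the process $\xi_\tau\cdot P(X_\tau)\xi_\tau$ has drift
\[
-2|P\xi|^2+2g\cdot P\xi-\xi\cdot R\xi\le\tfrac12|g|^2-\xi\cdot R\xi .
\]
This process is nonnegative and starts at zero.
Stopping it on compact subsets of $\Omega$ and using monotone convergence, we get
\[
\frac1\tau\int_0^\tau\mathbb E[\xi\cdot R\xi]\,d\tau'\le\frac12\|g\|^2 .
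\]
Now $\xi\cdot f=\sum_jw_j\eta_j$.
The Cauchy--Schwarz inequality, (\ref{R}) and the limit $\tau\to\infty$ give $(g,\Gamma f)^2\le\frac72\|g\|^2\sum_j\av{s_j^4w_j^2}$, which is (\ref{resp}).

We now turn to the equation of state $e(\ell)=E/N$.
As in Ref.~\cite{AB}, $K=v_{\text F}/c$, with the sound velocity $c$ taken from the compressibility.
In our units this means $K^{-2}=e''(\ell)/(2\pi^2\rho^4)$.
The main result is the following.
\emph{Under hypothesis (\ref{hyp}), for all $N\ge5$ and all $0<\rho<1/\sigma$,}
\begin{gather}
\frac{(1-\rho\sigma)^4}{K^2}=1-\frac1{N^2}+\frac{\ell^2}{2\pi^2}\sum_{n\ge1}\av{y_{1,n}^2V_n''(y_{1,n})}_0+\mathcal E,\nonumber\\
|\mathcal E|\le C\varepsilon^2\min(\ell^6,\ell^{-1}).
\label{main}
\end{gather}
Here $\av{\cdot}_t$ is the average at coupling $t$.
Thus $\av{\cdot}_0$ refers to free fermions of density $1/\ell$, whose spacing distributions are the known ones of the circular unitary ensemble~\cite{Mehta}.

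To derive (\ref{main}), rescale the gaps by $\ell$.
Then $\ell^2\hat H$ acts on a fixed simplex and depends on $\ell$ only through the bounded potential $\ell^2U$.
Let $\cD=\sum_js_j\partial_{s_j}$.
Second-order perturbation theory gives
\begin{align*}
\ell\partial_\ell(\ell^2E)&=\ell^2\av{(2+\cD)U},\\
(\ell\partial_\ell)^2(\ell^2E)&=\ell^2\av{(2+\cD)^2U}-2\ell^2\chi\big((2+\cD)U\big).
\end{align*}
With the kinetic energy $T=E-\av U$ and with $U_2=(\cD^2-\cD)U=\sum_{j,n}y_{j,n}^2V_n''(y_{j,n})$, these combine to
\[
\ell^2E''=6T+\av{U_2}-2\chi(2U+\cD U).
\]
Along the family $tU$ we have $d\av F_t/dt=-2\chi_t(F,U)$ and $dT/dt=2t\chi_t(U)$.
At $t=0$, $T=N\pi^2(1-N^{-2})/(3\ell^2)$.
We arrive at the exact identity
\begin{align}
\ell^2E''={}&\frac{2\pi^2N(1-N^{-2})}{\ell^2}+\av{U_2}_0-2\chi_1(2U+\cD U)\nonumber\\
&+\int_0^1\big[12t\chi_t(U)-2\chi_t(U_2,U)\big]dt .
\label{exact}
\end{align}

It remains to bound the susceptibilities.
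If $F$ is $U$, $\cD U$ or $U_2$, hypothesis (\ref{hyp}) gives
\[
|\partial_{s_j}F|\le C\varepsilon\sum_nn(n+s_j)^{-7}\le C\varepsilon(1+s_j)^{-5}.
\]
Let $q(s)=s^4(1+s)^{-10}$ and $\mathcal Q=\sum_jq(s_j)$, and note that $s^4q'^2\le Cq$.
Equations (\ref{HS}) and (\ref{resp}) yield
\[
\chi_t(F)\le C\varepsilon^2\av{\mathcal Q}_t,\qquad \chi_t(\mathcal Q)\le C\av{\mathcal Q}_t .
\]
It follows that $|d\av{\mathcal Q}_t/dt|\le C\varepsilon\av{\mathcal Q}_t$, and so $\av{\mathcal Q}_t\le C\av{\mathcal Q}_0$.
For free fermions the probability density of a gap is bounded by the conditional pair density, which is at most $\pi^2s^2/(3\ell^3)$.
This and (\ref{mom}) give $\av{\mathcal Q}_0\le CN\min(\ell^4,\ell^{-3})$.
Multiplying (\ref{exact}) by $\ell^2/(2\pi^2N)$ proves (\ref{main}).

The same two bounds show that the explicit correction in (\ref{main}) is $O(\varepsilon\min(\ell^4,\ell^{-1}))$.
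Since $e''$ is bounded locally in $\ell$ and uniformly in $N$, any thermodynamic limit of $e$ has a locally Lipschitz derivative.
It satisfies (\ref{main}), with $N=\infty$, almost everywhere.
For $\varepsilon$ below an absolute constant, $K=(1-\rho\sigma)^2[1+O(\varepsilon)]$ at all densities.
The compressibility is then finite and nonzero, which excludes a first-order transition and a self-bound liquid.

Formula (\ref{main}) also produces the non-monotonic behavior seen in Ref.~\cite{AB}.
Take an attraction between nearest neighbors only, $V_1=-\varepsilon(1+s)^{-6}$, and let $N\to\infty$.
The gap density of free fermions is $\pi^2s^2/(3\ell^3)+O(s^4/\ell^5)$~\cite{Mehta}, and $\int_0^\infty s^4V_1''\,ds=-2\varepsilon/5$.
The explicit correction is therefore $-\varepsilon/(15\ell)+O(\varepsilon/\ell^3)$.
Restoring $r_0$, we find
\begin{equation}
K=1+\Big[\frac{\varepsilon r_0}{30}-2\sigma+O(\varepsilon^2r_0)\Big]\rho+O(\rho^2).
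\label{reentrant}
\end{equation}
If $\varepsilon$ is small and $0<\sigma\le\varepsilon r_0/120$, then $K$ starts from $1$, exceeds $1$ on an interval of low densities, and tends to zero at close packing.

The structure of the fluid is described by the displacements $u_j=x_j-j/\rho$.
We use the following consequence of (\ref{resp}), valid for $f_j=w_{j-1}-w_j$:
\begin{equation}
(f,\Gamma f)\le\|f\|\Big(\frac72\sum_j\av{s_j^4|w_j|^2}\Big)^{1/2}.
\label{var}
\end{equation}
A phonon mode $\hat u_\kappa=N^{-1/2}\sum_je^{-i\kappa j}u_j$, with $\kappa=2\pi/N,\dots,2\pi(N-1)/N$, has zero mean.
Its gradient has $\|f\|=1$ and $|w_j|^{-1}=2\sqrt N\sin(\kappa/2)$.
Equations (\ref{mom}), (\ref{HS}) and (\ref{var}), followed by a sum over $\kappa$, give at every density
\begin{equation}
\av{|\hat u_\kappa|^2}\le\frac{5\ell^2}{\sin(\kappa/2)},\quad
\Var(x_{j+n}-x_j)\le C\ell^2\ln(2n).
\label{log}
\end{equation}

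A logarithmic bound on the variance does not by itself give a lower bound on $S(k)=N^{-1}\av{|\sum_je^{ikx_j}|^2}$, because the displacements are not Gaussian.
We obtain one by induction over length scales.
\emph{There is an absolute constant $c_*>0$ such that, under hypothesis (\ref{hyp}), for all $N\ge5$ and all integers $l\ge1$ with $l(1-\rho\sigma)\le c_*$,}
\begin{equation}
S(2l\kF)\ge\tfrac12\,N^{\,1-500\,l^2(1-\rho\sigma)^2},\qquad \kF=\pi\rho .
\label{peak}
\end{equation}
By (\ref{main}), $(1-\rho\sigma)^2$ is asymptotic to $K$ in this regime.
The exponent thus has the predicted form $1-2l^2K$~\cite{Haldane,AB}, with a larger constant in place of $2$.

Let $k=2l\kF$, $\gamma=k\ell=2\pi l(1-\rho\sigma)$, and $z_j=e^{ikx_j}=e^{iku_j}$.
Consider a block $I$ of $n$ consecutive atoms, where $n\le N$ is a power of two.
Let $\bar u_I$ be the mean of $u_j$ over $I$, and put
\[
Z_I=\sum_{j\in I}z_j,\quad Y_I=e^{-ik\bar u_I}Z_I,\quad \mu_n=\av{|Z_I|^2}.
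\]
The variable $Y_I$ depends only on the gaps, and its law is the same for all blocks of length $n$.
Let $I'$ be the next block if $2n\le N$, and any block of length $n$ if $2n>N$.
The difference $\bar u_I-\bar u_{I'}$ has zero mean.
Its gradient has $\|f\|^2\le2/n$, with $|w_j|\le1$ on at most $2n$ sites and $w_j=0$ elsewhere.
By (\ref{var}), $\|\bar u_I-\bar u_{I'}\|^2\le19\ell^2$.
Splitting $Y_I$ and $Y_{I'}$ into their common mean and their fluctuations gives
\begin{equation}
\|Z_I-Z_{I'}\|\le\sqrt{19}\,\gamma\sqrt{\mu_n}+2\sqrt{\Var Y_I}.
\label{split}
\end{equation}
We show that, if $\gamma$ is below an absolute constant,
\begin{equation}
\|Z_I-Z_{I'}\|^2\le\theta\mu_n,\qquad \theta=25\gamma^2\le1 .
\label{ind}
\end{equation}
For $n=1$ this follows from (\ref{split}), as $Y_I=1$.
Assume it for all powers of two $d<n$.
The parallelogram law gives $\mu_{2d}\ge(4-\theta)\mu_d\ge3\mu_d$.
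Hence $\mu_d\ge d$ and
\begin{equation}
(n/d)\,\mu_d\le(2/3)^{\log_2(n/d)}\mu_n .
\label{geom}
\end{equation}

The gradient of $Y_I$ has components $ike^{-ik\bar u_I}(z_j-Z_I/n)$ on $I$ and vanishes outside.
Expand it in Haar functions as $\nabla Y_I=ik\sum_df^{(d)}$, with $d=1,2,4,\dots,n/2$.
For each $d$, the block $I$ is divided into $n/2d$ pairs $J,J'$ of adjacent blocks of length $d$.
On $J$ and $J'$, respectively,
\[
f^{(d)}_j=\pm e^{-ik\bar u_I}\,\frac{Z_J-Z_{J'}}{2d}.
\]
Therefore $\|f^{(d)}\|^2\le n\theta\mu_d/(4d^2)$, and the partial sums satisfy $|w_j|\le|Z_J-Z_{J'}|/2$ on $J\cup J'$.
Let $\Theta=\sum_{j\in J\cup J'}s_j^4$.
By (\ref{mom}), $\av\Theta\le48d\ell^4$ and $\Var\Theta\le Cd\ell^8$.
Since $|Z_J-Z_{J'}|\le2d$ and $d\le\mu_d$,
\begin{align*}
\av{|Z_J-Z_{J'}|^2\Theta}&\le\av\Theta\theta\mu_d+2d\sqrt{\theta\mu_d\Var\Theta}\\
&\le Cd\ell^4\theta^{1/2}\mu_d .
\end{align*}
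Summing over the pairs and using (\ref{var}), we get
\[
(f^{(d)},\Gamma f^{(d)})\le C\ell^2\theta^{3/4}(n/d)\,\mu_d .
\]
The expression $(f,\Gamma f)^{1/2}$ is a seminorm.
The triangle inequality, (\ref{HS}) and (\ref{geom}) give $\sqrt{\Var Y_I}\le C\gamma\theta^{3/8}\sqrt{\mu_n}$.
Since $\sqrt{19}<5$, inserting this into (\ref{split}) proves (\ref{ind}) for small $\gamma$, with a threshold independent of $n$ and $N$.

Finally, let $n$ be the largest power of two not exceeding $N$.
The induction gives $\mu_n\ge(4-\theta)^{\log_2n}\ge n^{2-\theta/2}$.
The full sum $\sum_jz_j$ equals $n^{-1}\sum_{I'}Z_{I'}$, taken over the $N$ cyclic shifts of $I$.
By (\ref{ind}),
\[
\Big\|\sum_jz_j\Big\|\ge\frac Nn(1-5\gamma)\sqrt{\mu_n}.
\]
For small $\gamma$ we have $(1-5\gamma)^2\ge1/2$, and $\theta/2=50\pi^2l^2(1-\rho\sigma)^2$.
This proves (\ref{peak}).

In summary, for hard rods with a tail obeying (\ref{hyp}) we have shown that
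(i) the ground state is log-concave, although the interaction need not be convex;
(ii) the Luttinger parameter is given by Eq.~(\ref{main}) at every density, and is non-monotonic for a suitable nearest-neighbor attraction;
(iii) the displacement fluctuations grow at most logarithmically; and
(iv) near close packing there is a quasi-crystal regime, with at least of order $(1-\rho\sigma)^{-1}$ diverging peaks.
These statements replace simulation at fixed $N$ and the Luttinger hypothesis by proofs, but only for weak tails.
They do not supersede the numerical values of Ref.~\cite{AB} for $^3$He itself, whose attraction is about fifty times stronger than (\ref{hyp}) allows.
We have also not proved that the slope of $S(k)$ at small $k$ gives the same $K$, nor the sharp exponent or an upper bound for the peaks.
The derivation of (\ref{main}) and (\ref{peak}) uses the weakness of the tail only to obtain (\ref{mom}) and (\ref{resp}), so estimates of that form are what an extension to helium would require.

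\end{document}
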